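# Transitive modular categories via Cauchy–Schwarz

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ng, Wang and Zhang classified the modular categories whose simple objects form a single Galois orbit. Their proof passes through the classification of the irreducible representations of $\mathrm{SL}_2(\mathbb Z/p^k)$. We give a short direct proof. One row of the modular relation $sts=t^{-1}st^{-1}$ shows that the order of $T$ is squarefree. The same row then forces equality in a Cauchy–Schwarz inequality, and the equality case is a formula for $S$.

## 1. The theorem and what is new

Let $\mathcal C$ be a modular category over $\mathbb C$, with set of simple objects $\operatorname{Irr}(\mathcal C)$, unnormalized modular data $(S,T)$, dimensions $d_X=S_{\mathbf 1,X}$ and twists $\theta_X=T_{X,X}$. The maps $\varphi_Y\colon X\mapsto S_{X,Y}/d_Y$ are the distinct characters of the Grothendieck ring. The group $\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$ permutes them, and hence acts on $\operatorname{Irr}(\mathcal C)$ [dBG, CG1].

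We call $\mathcal C$ *transitive* if this action is transitive, and *prime* if its only modular subcategories are $\mathrm{Vec}$ and $\mathcal C$. Equivalence always means ribbon equivalence.

Let $p\ge5$ be prime and let $q$ be a primitive $p$-th root of unity. Let $\mathcal B(q)$ be the adjoint subcategory of the quantum $\mathfrak{sl}_2$ modular category at the primitive $2p$-th root of unity $-q$. These categories are the Galois conjugates of
$$\mathcal B(-e^{\pi i/p})=\mathcal C(\mathfrak{sl}_2,p-2)^{(0)}.$$
Each is modular, with simple objects $V_m$ of highest weight $m-1$, for $m\in I_p=\{1,3,\dots,p-2\}$. Put $[k]_q=(q^k-q^{-k})/(q-q^{-1})$. The standard formulas [BK, §3.3] read
$$S_{m,m'}=[mm']_q,\qquad \theta_m=q^{(m^2-1)/2},\qquad V_m\otimes V_{m'}=\bigoplus_k V_k, \tag{1}$$
where $k$ runs over the odd integers with $|m-m'|<k<\min(m+m',\,2p-m-m')$.

**Theorem** (Ng–Wang–Zhang [NWZ]).

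**(a)** *A modular category is transitive if and only if it is equivalent to*
$$\mathcal B=\boxtimes_{p\mid n}\,\mathcal B(q_p),$$
*where $n$ is squarefree and prime to $6$, and each $q_p$ is a primitive $p$-th root of unity. The empty product is $\mathrm{Vec}$.*

**(b)** *The $T$-matrix of $\mathcal B$ has order $n$. The fusion subcategories of $\mathcal B$ are exactly the products of subsets of its factors. The equivalence class of $\mathcal B$ determines all the $q_p$.*

Thus the nontrivial prime transitive categories are exactly the Galois conjugates of $\mathcal C(\mathfrak{sl}_2,p-2)^{(0)}$ for primes $p>3$, and they have $\operatorname{ord}(T)=p$. This is Theorem I of [NWZ]. The transitive categories are exactly the products of these with distinct values of $\operatorname{ord}(T)$. This is Theorem II of [NWZ]. Part (b) also gives uniqueness of the prime factorization.

### The previous proof

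The only earlier proof I know is the original one; later work such as [PSYZ] builds on it. It has three stages.

1. It proves a factorization theorem for transitive categories, using Deligne's theorem on symmetric categories and Müger's centralizer theorem.
2. It develops a theory of "minimal" representations of $\mathrm{SL}_2(\mathbb Z)$ and of the "characteristic 2-group" of a modular category. It combines this with Galois symmetry [DLN] and the Nobs–Wolfart classification of the irreducible representations of $\mathrm{SL}_2(\mathbb Z/p^k)$ to identify the modular representation.
3. It realizes that representation by quantum group categories, analyses the intertwiners to recover the fusion rules, and applies a theorem of Fröhlich and Kerler [FK].

### What is new

The new part is the derivation of the modular data in Steps 2 and 3 below. Step 2 counts the values of a quadratic polynomial modulo $p$. Step 3 uses the absolute value of a Gauss sum and the Cauchy–Schwarz inequality, and treats all primes at once.

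This removes the Nobs–Wolfart classification, the theory of minimal representations and characteristic 2-groups, the intertwiner analysis, and the preliminary factorization theory. The modular representation is never decomposed. Beyond textbook facts, we quote only Theorems A and B below. Both are also inputs to [NWZ], and neither concerns transitivity. No result proved in [NWZ] is used.

Two ideas are retained from [NWZ]: labelling simple objects by Galois automorphisms, and removing signs by positivity of fusion coefficients. Identity (7) below is a matrix entry of the known formula for the Galois action in terms of $s$ and $t$ [CG2, Ba]; we derive it directly.

## 2. Quoted results

We use the following textbook facts [BK, EGNO]. The matrix $S$ is symmetric. The $d_X$ are real and nonzero. With $D=\sum_X d_X^2$, we have $S^4=D^2I$ and the Verlinde formula
$$N_{X,Y}^Z=\frac1D\sum_W\frac{S_{X,W}\,S_{Y,W}\,\overline{S_{Z,W}}}{S_{\mathbf 1,W}}.$$

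A *normalization* of $(S,T)$ is a pair of scalar multiples
$$s=\alpha S,\qquad t=\zeta T$$
satisfying $s^4=I$ and $(st)^3=s^2$. Normalizations exist. If $(s,t)$ is one and $x^{12}=1$, then $(x^{-3}s,\,xt)$ is another. We have $\alpha=s_{\mathbf 1,\mathbf 1}$ and $\zeta=t_{\mathbf 1,\mathbf 1}$, and the two relations give
$$|\alpha|^2D=1,\qquad sts=t^{-1}st^{-1}. \tag{2}$$

**Theorem A** (Galois symmetry; Dong–Lin–Ng [DLN, Theorem II]). *Let $(s,t)$ be any normalization of the modular data of a modular category, and let $n=\operatorname{ord}(t)$. Then $n$ divides $12\operatorname{ord}(T)$, and $s$ has entries in $\mathbb Q(e^{2\pi i/n})$.*

*For $a\in U=(\mathbb Z/n)^\times$, let $\sigma_a$ be the automorphism of this field that raises $n$-th roots of unity to the $a$-th power. There are a permutation $X\mapsto aX$ of the simple objects and signs $\varepsilon_a(X)$ such that*
$$\sigma_a(s_{X,Y})=\varepsilon_a(X)\,s_{aX,Y},\qquad t_{aX,aX}=(t_{X,X})^{a^2}.$$

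This theorem builds on [CG2, Ba, NS]. Dividing the first identity by its case $Y=\mathbf 1$ gives $\sigma_a\circ\varphi_X=\varphi_{aX}$. So $X\mapsto aX$ is the Galois action of §1.

**Theorem B** (Fröhlich–Kerler [FK, Corollary 8.2.7]). *Let $p\ge5$ be prime. A ribbon fusion category with the fusion rules in (1) is equivalent to $\mathcal B(q)$ for some primitive $p$-th root of unity $q$.*

Theorem B is used only after the fusion rules have been found.

## 3. Every transitive category is such a product

Let $\mathcal C$ be transitive. Fix any normalization, and use the notation of §2.

### Step 1. One row of the modular relation

For $a\in U$ put
$$X_a=a\mathbf 1,\qquad \varepsilon_a=\varepsilon_a(\mathbf 1),\qquad \alpha_a=\sigma_a(\alpha).$$
Let $H\le U$ be the stabilizer of $\mathbf 1$, and let $h=|H|$. By transitivity, $X_a$ runs through every simple object exactly $h$ times as $a$ runs through $U$.

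Theorem A and the symmetry of $s$ give $\alpha_b=\varepsilon_b\,s_{\mathbf 1,X_b}$. Applying $\sigma_a$, and using Theorem A for $t$ as well, we get
$$s_{X_a,X_b}=\varepsilon_a\varepsilon_b\,\alpha_{ab},\qquad t_{X_a,X_a}=\zeta^{a^2}. \tag{3}$$
All diagonal entries of $t$ are powers of $\zeta$, so $\zeta$ has order exactly $n$.

For $u\in H$ we have $\zeta^{u^2}=\zeta$ and $\alpha_u=\varepsilon_u\alpha$. Hence
$$u^2=1,\qquad \alpha_{ua}=\varepsilon_u\alpha_a\qquad(u\in H,\ a\in U). \tag{4}$$
In particular, $u\mapsto\varepsilon_u$ is a character of $H$.

Since $\alpha_a=\pm\alpha\, d_{X_a}$ with $d_{X_a}$ real, the first equation of (2) gives
$$\sum_{a\in U}|\alpha_a|^2=\Big|\sum_{a\in U}\alpha_a^2\Big|=h. \tag{5}$$

By (3), the $(\mathbf 1,X_y)$ entry of $t^{-1}st^{-1}=sts$, with the common sign $\varepsilon_y$ cancelled, is
$$\alpha_y\,\zeta^{-(1+y^2)}=\frac1h\sum_{z\in U}\alpha_z\alpha_{zy}\,\zeta^{z^2}. \tag{6}$$
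Apply $\sigma_a$ and then replace $z$ by $a^{-1}z$. We obtain
$$\boxed{\ \alpha_{ay}\,\zeta^{-a(1+y^2)}=\frac1h\sum_{z\in U}\alpha_z\alpha_{zy}\,\zeta^{a^{-1}z^2}\ }\qquad(a,y\in U). \tag{7}$$

### Step 2. We may take $n$ squarefree and prime to 6

Suppose $8\mid n$. Then $8\mid a^2-1$ for all $a\in U$. The twists are $\theta_{X_a}=\zeta^{a^2-1}$, so $\operatorname{ord}(T)$ divides $n/8$. Theorem A now says that $n$ divides $3n/2$, which is false. Hence $8\nmid n$.

Suppose $p^2\mid n$ for an odd prime $p$. Put $r=n/p$ and $\omega=\zeta^r$, a primitive $p$-th root of unity. Since $n\mid r^2$, the element $1+jr$ lies in $U$ and has inverse $1-jr$, for every $j\in\mathbb F_p$.

The function $j\mapsto\alpha_{1+jr}$ on $\mathbb F_p$ is nonzero, so it has a nonzero Fourier coefficient. That is, for some $k\in\mathbb F_p$,
$$c=\sum_{j\in\mathbb F_p}\alpha_{1+jr}\,\omega^{-kj}\ne0.$$
For every $y\in U$ we then have
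$$\sigma_y(c)=\sum_{j\in\mathbb F_p}\alpha_{(1+jr)y}\,\omega^{-kyj}\ne0.$$

Let $P(y)=y^2-ky+1$. Put $a=1+jr$ in (7), multiply by $\omega^{jP(y)}$, and sum over $j$:
$$\zeta^{-(1+y^2)}\,\sigma_y(c)=\frac1h\sum_{z\in U}\alpha_z\alpha_{zy}\,\zeta^{z^2}\sum_{j\in\mathbb F_p}\omega^{j(P(y)-z^2)}.$$
The left side is nonzero, so some inner sum on the right is nonzero. Thus $P(y)\equiv z^2\pmod p$ for some $z\in U$.

The map $U\to\mathbb F_p^\times$ is onto, and $P(0)=1$. So every value of $P$ on $\mathbb F_p$ is a nonzero square. But a quadratic polynomial takes $(p+1)/2$ values on $\mathbb F_p$, and there are only $(p-1)/2$ nonzero squares. This is a contradiction.

Therefore $n=en'$, where $e\mid12$ and $n'$ is squarefree and prime to $6$. Choose $x$ with $x^{12}=1$ such that $x\zeta$ has order $n'$, and replace $(s,t)$ by $(x^{-3}s,xt)$. Step 1 holds for every normalization, so the new $t$ has order $n'$.

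From now on, **$n$ is squarefree and prime to 6**. If $n=1$, then $\mathcal C$ has one simple object and is $\mathrm{Vec}$. So assume $n>1$.

### Step 3. Cauchy–Schwarz determines $S$

Let $\chi(a)=\left(\frac an\right)$ be the Jacobi symbol. Since $n$ is odd and squarefree, the Gauss sum $g=\sum_{a\in U}\chi(a)\zeta^a$ has $|g|^2=n$. For each $z\in U$, the substitution $b=a^{-1}z^2$ gives
$$\sum_{a\in U}\chi(a)\,\zeta^{a^{-1}z^2}=g.$$

Put $f(a)=\chi(a)\alpha_a$ and $\xi=\zeta^2$. Take $y=1$ in (7), multiply by $\chi(a)$, and sum over $a$. By (5),
$$\Big|\sum_{a\in U}f(a)\,\xi^{-a}\Big|=\frac{|g|}{h}\,\Big|\sum_{z\in U}\alpha_z^2\Big|=\sqrt n. \tag{8}$$

By (4), we have $f(ua)=\psi(u)f(a)$ for $u\in H$, where $\psi(u)=\chi(u)\varepsilon_u$ is a character $H\to\{\pm1\}$. The function
$$w(a)=\sum_{u\in H}\psi(u)\,\xi^{ua}$$
also satisfies $w(ua)=\psi(u)w(a)$. Use the standard Hermitian product on $\mathbb C^U$. For both $F=f$ and $F=w$, we get
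$$\langle F,w\rangle=\sum_{u\in H}\sum_{a\in U}F(ua)\,\xi^{-ua}=h\sum_{a\in U}F(a)\,\xi^{-a}.$$
Together with (8) and (5), this gives
$$|\langle f,w\rangle|^2=h^2n,\qquad \|f\|^2=h,\qquad \|w\|^2=h\sum_{u\in H}\psi(u)R(u),$$
where $R(u)=\sum_{a\in U}\xi^{(u-1)a}$.

Write $\xi=\prod_{p\mid n}q_p$, with $q_p$ a primitive $p$-th root of unity. By (4), $H$ is contained in $\Omega=\{u\in U:u^2=1\}$. The Chinese remainder theorem identifies $\Omega$ with the set of all sign vectors $(u_p)_{p\mid n}$, where $u\equiv u_p\pmod p$. It also factors $R$: for $u\in\Omega$,
$$R(u)=\prod_{p\mid n}\ \sum_{a\in\mathbb F_p^\times}q_p^{(u_p-1)a}=\prod_{p:\,u_p=1}(p-1)\prod_{p:\,u_p=-1}(-1).$$
So $R(u)$ is nonzero with sign $\prod_p u_p$, and
$$\sum_{u\in\Omega}|R(u)|=\prod_{p\mid n}\big((p-1)+1\big)=n.$$

The Cauchy–Schwarz inequality now gives
$$h^2n=|\langle f,w\rangle|^2\ \le\ \|f\|^2\|w\|^2=h^2\sum_{u\in H}\psi(u)R(u)\ \le\ h^2\sum_{u\in\Omega}|R(u)|=h^2n.$$
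Both inequalities are therefore equalities.

Equality in the second forces $H=\Omega$ and $\psi(u)=\prod_p u_p$. Hence
$$w(a)=\prod_{p\mid n}\big(q_p^{a}-q_p^{-a}\big).$$
Equality in the first makes $f$ a scalar multiple of $w$. Hence
$$\chi(a)\,\frac{\alpha_a}{\alpha}=\frac{f(a)}{f(1)}=\frac{w(a)}{w(1)}=\prod_{p\mid n}[a]_{q_p}.$$

Put $\eta_a=\chi(a)\varepsilon_a\in\{\pm1\}$, so that $\eta_1=1$. Substituting into (3) gives
$$S_{X_a,X_b}=\eta_a\eta_b\prod_{p\mid n}[ab]_{q_p},\qquad \theta_{X_a}=\prod_{p\mid n}q_p^{(a^2-1)/2}, \tag{9}$$
where the exponent of $q_p$ is read in $\mathbb F_p$.

### Step 4. From the modular data to the category

Let $\mathcal B=\boxtimes_{p\mid n}\mathcal B(q_p)$. Since $H=\Omega$, the simple objects of $\mathcal C$ are indexed by $U/\Omega=\prod_{p\mid n}\mathbb F_p^\times/\{\pm1\}$. The set $I_p$ is a system of representatives for $\mathbb F_p^\times/\{\pm1\}$. So each simple object equals $X_a$ for a unique $a\in U$ whose residue $m_p$ modulo $p$ lies in $I_p$ for every $p\mid n$. The rule
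$$X_a\longleftrightarrow\boxtimes_{p\mid n}V_{m_p}$$
is thus a bijection between $\operatorname{Irr}(\mathcal C)$ and $\operatorname{Irr}(\mathcal B)$ that preserves the unit.

By (1) and (9), this bijection preserves twists, and it preserves $S$ up to the signs $\eta_a\eta_b$. By the Verlinde formula, $N_{X_a,X_b}^{X_c}$ is $\eta_a\eta_b\eta_c$ times the corresponding fusion coefficient of $\mathcal B$. Both coefficients are nonnegative, so they are equal. The bijection therefore preserves fusion rules.

It follows that the simple objects corresponding to the factor $\mathcal B(q_p)$ span a ribbon fusion subcategory $\mathcal C_p\subset\mathcal C$ with the fusion rules in (1). By Theorem B, $\mathcal C_p\simeq\mathcal B(q_p')$ for some primitive $p$-th root of unity $q_p'$.

Let $X\in\mathcal C_p$ and $Y\in\mathcal C_{p'}$ be simple, with $p\ne p'$. Then $X\otimes Y$ is simple with twist $\theta_X\theta_Y$, because this holds in $\mathcal B$. The ribbon identity
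$$\theta_{X\otimes Y}=(\theta_X\otimes\theta_Y)\,\beta_{Y,X}\,\beta_{X,Y},$$
where $\beta$ is the braiding, shows that $\beta_{Y,X}\beta_{X,Y}=\mathrm{id}$.

So the $\mathcal C_p$ centralize one another, and the tensor product defines a ribbon functor $\boxtimes_{p\mid n}\mathcal C_p\to\mathcal C$. By the fusion rules, it induces a bijection on simple objects, so it is an equivalence. Hence
$$\mathcal C\simeq\boxtimes_{p\mid n}\mathcal B(q_p').$$
This proves the "only if" part of (a).

## 4. The converse and uniqueness

Let $\mathcal B=\boxtimes_{p\mid n}\mathcal B(q_p)$ be any product as in the Theorem. The remaining claims are read off from (1).

**Transitivity.** Given a simple object $Y=\boxtimes_p V_{m_p}$, choose $a\in(\mathbb Z/n)^\times$ with $a\equiv m_p\pmod p$ for all $p\mid n$. For every simple $X=\boxtimes_p V_{k_p}$,
$$\sigma_a(\varphi_{\mathbf 1}(X))=\prod_p[k_p]_{q_p^{m_p}}=\prod_p\frac{[k_pm_p]_{q_p}}{[m_p]_{q_p}}=\varphi_Y(X).$$
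So $Y$ lies in the Galois orbit of $\mathbf 1$. This completes (a).

**The order of $T$.** The twists of $\mathcal B(q_p)$ are $p$-th roots of unity, and $\theta_3=q_p^4\neq1$. Hence the $T$-matrix of $\mathcal B$ has order $n$.

**Subcategories.** In $\mathcal B(q_p)$, the object $V_3$ is a summand of $V_m\otimes V_m$ for every $m\ne1$. Also $V_{m+2}$ is a summand of $V_m\otimes V_3$ for $m\le p-4$, so $V_3$ generates $\mathcal B(q_p)$.

Suppose a fusion subcategory $\mathcal D\subset\mathcal B$ contains a simple object $X$ whose $p$-th component is not the unit. Then $X\otimes X$ has a summand with $V_3$ in position $p$ and the unit in every other position. So $\mathcal D$ contains the whole factor $\mathcal B(q_p)$. Hence $\mathcal D$ is the product of those factors in which one of its simple objects has a nontrivial component.

**The parameters.** By the previous paragraph, the factors $\mathcal B(q_p)$ are the minimal nontrivial fusion subcategories of $\mathcal B$. They are therefore determined by its equivalence class. Let $T_p$ be the $T$-matrix of $\mathcal B(q_p)$. Since $p\ge5$, the sum $\sum_{m\in I_p}m^2=p(p-1)(p-2)/6$ is divisible by $p$. So
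$$(\det T_p)^4=q_p^{\,2\sum_{m\in I_p}(m^2-1)}=q_p^{-(p-1)}=q_p.$$
Thus each factor determines its parameter. This proves (b) and completes the proof of the Theorem. $\blacksquare$
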